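# The Dynamic Crowdfunding Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** A product of unknown common value is supplied to those who pledge for it, provided that their number reaches a goal. Arieli, Koren and Smorodinsky showed that when privately informed backers move simultaneously, even a very large crowd errs with probability bounded away from zero. They conjectured that a campaign spread over time behaves in the same way, because backers wait for the deadline. We show that arbitrarily rare mistakes overturn this. With two rounds and a moderate price, *every* Bayes–Nash equilibrium of a large campaign is nearly first best, whatever share of the crowd the goal requires. The prior is arbitrary and the signals may be arbitrarily weak. For finitely many values we compute the limit error exactly, and it falls geometrically with the number of rounds. The choice of timing is essential: if each backer has a single turn, no observation network and no funding rule makes the error vanish.

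## 1 Introduction

An all-or-nothing crowdfunding campaign posts a price and a goal, and charges its backers only if the goal is met. The appeal of this institution is that it hands the funding decision to a crowd, which jointly knows more than any of its members. The basic question is whether that knowledge determines the outcome.

There are two reasons for doubt. The first is *social insurance*, identified by Arieli, Koren and Smorodinsky [2] (henceforth AKS). If only good products are funded, then a pledge is riskless, so everybody pledges and bad products are funded too. The second is *strategic delay*, identified by Chamley and Gale [7]. If early decisions are informative, then everybody would rather watch them than make one. AKS analyze a one-shot game and leave the dynamic game open. They conjecture that its activity concentrates in the last stage, so that the one-shot game approximates it well.

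We show that the two problems cancel each other. Thanks to the refund, an early backer benefits from information that arrives after her pledge, so an optimist has no reason to delay. Because there is a later round, a pessimist gives up almost nothing by holding back, so a tiny risk of funding a bad product is enough to restrain her. The first round therefore separates optimists from pessimists, and this reveals the value.

### 1.1 Main findings

We spread the game of AKS over $T\ge2$ rounds. Players tremble as in Selten [17]: an intended pledge fails with probability $\delta$, and an unintended pledge occurs with probability $\varepsilon$. There is no discounting, communication or subsidy. We do not restrict equilibria to be symmetric, monotone or non-trivial.

- **Every equilibrium is nearly efficient.** At a moderate price, a large campaign loses only a fraction $O(\delta^{T-1})$ of the first-best surplus. A funded campaign raises essentially its whole goal in the *first* round (Theorem 1). For $T=2$ the goal is arbitrary. For $T\ge3$ it must be too high for the most optimistic players to fund a bad product on their own.
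- **The error can be computed.** With finitely many values, all equilibria have the same limit error (Theorem 2). In the binary model of AKS, with prior $\mu$, signal accuracy $p$, price $\tau$ and a per-capita goal above $1-p$, the probability of a correct outcome tends to
$$1-\Big(\frac{\delta}{1-\varepsilon}\Big)^{T-1}\,\frac{1-p}{p}\,\frac{1-\tau}{\tau}\,\mu. \tag{1}$$
Substituting $T=1$ gives their formula.
- **Other prices.** Nearly efficient equilibria exist at every price. The only alternatives are indiscriminate funding when the price is cheap, and no surplus when it is expensive (Theorem 3).
- **Observation without the option to wait is not enough.** If each player has one turn, the error is bounded away from zero, uniformly over population sizes, observation structures, funding rules and equilibria (Theorem 4).

### 1.2 Related Literature

The closest work is [2]. Brown and Davies [5] find a related inefficiency in securities-based crowdfunding. Ban and Koren [4] bound the information aggregated when players move once, in a fixed order, and see all earlier moves. Åstebro et al. [3] show that cascades survive in such a setting. Theorem 4 extends this negative message to arbitrary observation structures.

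Two papers obtain efficiency in large crowds: Cong and Xiao [8] in a sequential model, which they extend to allow waiting, and Ellman and Hurkens [13] in a static one. Both consider two quality levels and let the entrepreneur tailor the terms of the campaign to the crowd. Here the price and the per-capita goal are fixed, the prior is general, and the conclusion holds in every equilibrium. Ersoy [14] asks why backers pledge early when they could wait and learn. Deb, Öry and Williams [11] and Ellman and Fabi [12] study dynamics driven by coordination and bidding costs.

The idea that a large first wave of decisions reveals the state appears in Chamley [6], Dasgupta [10] and Park, Touri and Vasconcelos [16], in games with costly delay. Our task is to show that such a wave must occur, and that it costs almost nothing. Example 1 adapts the straw poll of Coughlan [9]. The proofs use the fact that noise makes most players negligible, due to Fudenberg, Levine and Pesendorfer [15] and Al-Najjar and Smorodinsky [1].

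Section 2 sets up the game and Section 3 states the main results. Section 4 treats campaigns in which players cannot wait, and Section 5 concludes. Full proofs are in Appendix A.

## 2 The Dynamic Crowdfunding Game

A product has a random common value $v\in[0,1]$ and a price $\tau$. It is *good* if $v>\tau$ and *bad* if $v<\tau$. Both events have positive probability and $P(v=\tau)=0$. The prior is otherwise arbitrary. Let $v_0$ be the essential supremum of the bad values.

Each of $n$ players receives a private signal from a finite ordered set $S$, with lowest element $l$ and highest element $h\neq l$. Given $v$, the signals are independent with law $f(\cdot|v)$. Each $f(s|\cdot)$ is positive and continuous on $[0,1]$. We assume monotone likelihood ratios: $f(s'|v)/f(s|v)$ is strictly increasing in $v$ whenever $s'>s$. The *binary model* of AKS is the case
$$v\in\{0,1\},\qquad P(v=1)=\mu,\qquad S=\{l,h\},\qquad f(h|v)=1-p+(2p-1)v,\quad \tfrac12<p<1 .$$

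There are $T\ge2$ rounds. A player is *active* until she pledges. In each round the active players simultaneously pledge or wait, and their actions are then made public. Pledges are irrevocable. Let $F$ be the event that at least $B$ players have pledged by the end. A player receives $v-\tau$ if she has pledged and $F$ occurs, and zero otherwise.

A strategy of player $i$ gives the probability $\sigma_i(z,s)$ that she intends to pledge at public history $z$ with signal $s$. She actually pledges with probability
$$\varepsilon+(1-\varepsilon-\delta)\,\sigma_i(z,s),$$
independently of the others, where $\varepsilon,\delta>0$. An *equilibrium* is a Bayes–Nash equilibrium of this game. One exists, since signals and histories are finite in number.

### 2.1 Performance Measures

Following AKS, the **correctness index** of an equilibrium is
$$\theta=P(F,\ v>\tau)+P(F^c,\ v<\tau).$$
The **surplus** $U$ is the average of the players' expected utilities. It never exceeds the *first best* $U^*=E(v-\tau)^+$, at which everybody buys a good product and nobody buys a bad one.

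### 2.2 The role of trembles

Without trembles the game has equilibria of very different quality.

**Example 1.** Take the binary model with $T=2$, $\varepsilon=\delta=0$ and $B$ large.

- *Everybody waits.* Nobody pledges in round 1. In round 2 the players follow an equilibrium of the one-shot game, unless somebody pledged early, in which case nobody else pledges. This is the outcome that AKS anticipate.
- *A straw poll.* Let $j$ be the least integer such that an excess of $j$ high signals over low ones makes the expected value at least $\tau$. Choose $m\in\{B-3,B-2\}$ and an integer $k$ with $2k-m=j+1$. In round 1, each of $m$ designated players pledges if and only if her signal is high, and the others wait. In round 2 everybody pledges if at least $k$ designated players did, and otherwise nobody does.

The second profile is also an equilibrium. When the poll succeeds, every player infers an excess of at least $j$. When it fails, no single player can bring the total to $B$. A designated player's early pledge matters only when exactly $k-1$ of the others pledge, and then the excess is $j+1$ if her signal is high and $j-1$ if it is low. By the law of large numbers, $\theta\to1$ as $B\to\infty$.

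Efficiency is thus possible without trembles. Their role is to select among equilibria, and the selection will not depend on the ratio of $\varepsilon$ to $\delta$.

## 3 Asymptotic Results

Let $n\to\infty$ and $B_n/n\to q\in(0,1)$, with all other parameters fixed. Throughout this section we assume:

- **(A1)** $1-(1-\varepsilon)^T<q<1-\delta$.
- **(A2)** Either $T=2$, or $(1-\varepsilon)^T\big(1-f(h|v_0)\big)>1-q$.

The first condition says that trembles alone can neither reach the goal nor block it. For small trembles, both conditions hold for every $q$ if $T=2$, and for every $q>f(h|v_0)$ if $T\geq 3$. Put
$$\rho=\Big(\frac{\delta}{1-\varepsilon}\Big)^{T-1},\qquad K=\frac{f(h|1)}{f(h|0)},\qquad q_1=1-\frac{1-q}{(1-\varepsilon)^{T-1}}.$$
If a share $q_1$ pledges in round 1, later trembles bring the total exactly to the goal. Note that $\varepsilon<q_1<q$, and that $q_1\to q$ as $\varepsilon\to0$.

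**Definition 1.** A sequence of equilibria is *aggregating* if:

- (a) $P(F\mid v>\tau)\to1$;
- (b) $\limsup E[(\tau-v)^+\mathbf 1_F]\le K\rho\,U^*$ and $\liminf U_n\ge\big(1-(K+1)\rho\big)U^*$;
- (c) for every $\xi>0$, the probability that $F$ occurs with fewer than $(q_1-\xi)n$ pledges in round 1 tends to zero.

As in AKS, the price is *cheap* if $\tau\le E[v|l]$, *moderate* if $E[v|l]<\tau<E[v|h]$, and *expensive* if $\tau\ge E[v|h]$.

### 3.1 Moderate Prices

**Theorem 1.** *At a moderate price, every sequence of equilibria is aggregating.*

For every $\xi>0$, properties (a) and (b) give
$$\limsup\,(1-\theta_n)\le P(\tau-\xi<v<\tau)+K\rho U^*/\xi .$$
Applying the theorem to the worst equilibria yields the following.

**Corollary 1.** *Let the price be moderate, and let $T=2$ or $q>f(h|v_0)$. With the infima taken over all equilibria,*
$$\lim_{\varepsilon,\delta\to0}\ \liminf_{n\to\infty}\ \inf\theta=1,\qquad \lim_{\varepsilon,\delta\to0}\ \liminf_{n\to\infty}\ \inf U=U^*.$$

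**Proof Outline of Theorem 1.** We first show that almost all players face nearly the same problem as an outsider whose pledge is neither seen nor counted. So whenever funding is possible, they use a common cutoff signal. This leaves three possibilities for round 1: everybody pledges, nobody does, or the pledges reveal the value.

If everybody pledges, funding is certain and the type $l$ prefers to wait.

Suppose that nobody pledges. The campaign can then succeed only through a later wave of pledges, which the type $h$ would be willing to join. Waiting spares her no loss, and it exposes her to the risk of missing the deadline. We deduce that she never strictly gains from a pledge in the last round. On the other hand, her beliefs form a martingale, so with positive probability she is still optimistic in that round. A sharp-threshold estimate shows that the crowd then cannot be stuck in a coordination failure, so she does strictly gain. This is a contradiction.

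Hence round 1 reveals the value, and good products are funded. A player who waits misses a good product with probability $\delta^{T-1}$, and escapes a funded bad one with probability $(1-\varepsilon)^{T-1}$. The type $h$ is willing to pledge early, so the loss from bad products is of order $\rho$. ∎

The indifference of the marginal type determines the error exactly.

**Theorem 2.** *Let the price be moderate and let $v$ take finitely many values. Suppose that a signal $s^*$ satisfies*
$$P(s>s^*\mid v_0)<q<P(s\ge s^*\mid v_0),$$
*with $s^*\ne h$ if $T\ge3$. If $\varepsilon$ and $\delta$ are small enough, then along every sequence of equilibria*
$$\lim_{n\to\infty}\theta_n=1-\rho\,\frac{E\big[f(s^*|v)(v-\tau)^+\big]}{f(s^*|v_0)\,(\tau-v_0)}.$$
*In the limit, errors occur only at the value $v_0$.*

The displayed inequalities have a solution $s^*$ for all but finitely many $q$. In the binary model with $q>1-p$ we have $s^*=l$, which gives (1).

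For instance, take $\mu=\tau=q=0.5$ and $p=0.75$, for which $\varepsilon=\delta=0.05$ is small enough. The one-shot index of AKS is $0.833$. The index is $0.991$ with two rounds and $0.9995$ with three.

### 3.2 Cheap and Expensive Prices

**Theorem 3.**

1. *At any price, if $\rho\,E[f(l|v)(v-\tau)^+]<E[f(l|v)(\tau-v)^+]$, there is an aggregating sequence of symmetric equilibria.*
2. *At a cheap price, every sequence of equilibria has a subsequence that is aggregating or satisfies $P(F)\to1$. Sequences of the second kind exist.*
3. *At an expensive price, every sequence of equilibria has a subsequence that is aggregating or satisfies $\lim U_n\le0$. Sequences of the second kind exist.*

The condition in part 1 holds for small $\delta$, and it is automatic unless the price is cheap. By parts 2 and 3, a moderate price is necessary as well as sufficient for the conclusion of Corollary 1.

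## 4 Crowdfunding without the option to wait

A second round lets players observe others, and it also lets them postpone their own decision. We now show that observation alone cannot produce efficiency.

In a *single-turn campaign*, players $1,\dots,n$ move once each, in this order. Before choosing $a_i\in\{0,1\}$, player $i$ sees her signal and an observation $g_i(a_1,\dots,a_{i-1})$. The funding event $F$ is an arbitrary function of $(a_1,\dots,a_n)$. Utilities are as before. We allow either of the following:

- (i) There are no trembles, and the functions $g_i$ are arbitrary.
- (ii) There are trembles of any size with $\varepsilon+\delta<1$. The players form consecutive batches, and each sees all actions in earlier batches.

Case (i) includes every observation network and every deterministic disclosure policy. Case (ii) is the game of Section 2 with each player assigned to one round.

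**Theorem 4.** *There is $c>0$, depending only on the prior, $f$ and $\tau$, such that $\theta\le1-c$ in every equilibrium of every single-turn campaign.*

## 5 Concluding remarks

The inefficiency of the one-shot game comes from the fact that declining is final. It persists under any order of moves and any deterministic disclosure rule. It essentially disappears, in every equilibrium, once a player who declines may return. The platform needs no knowledge of the prior or of the signals to achieve this, provided that the price is moderate.

### 5.1 Future directions of research

- The results let the crowd grow before the trembles shrink, and they give no explicit bound on the crowd size needed.
- Low goals with three or more rounds are excluded by (A2) and remain open.
- All players here are present from the start and share a common value. Late arrivals and private tastes are natural next steps, especially for explaining the rush that real campaigns show near the deadline.

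## Appendix A: Missing Proofs

Constants and $o(1)$ terms do not depend on the strategy profile or the history, and constants do not depend on $n$. We use the following notation.

- $\eta=\min\{\varepsilon,\delta\}$. The symbols $P_v$ and $E_v$ refer to play when the value is $v$. They are defined for every $v\in[0,1]$.
- $z_t$ is the history before round $t$, so $z_1=\emptyset$. The history following $z$ is $z'$, and $N(z)$ is the set of active players.
- For $i\in N(z)$, $a_i\in\{0,1\}$ is her action at $z$, and $\alpha_i(z,v)=P_v(a_i=1|z)\in[\eta,1-\eta]$.
- $\pi_z$ is the law of $v$ given $z$. Also $x(z,v)=P_v(F|z)$ and $x(z)=P(F|z)$.
- $A(z,s)=\frac1n\sum_{i\in N(z)}\sigma_i(z,s)$ and $\bar A(z,s)=\frac1n\sum_{i\in N(z)}(1-\sigma_i(z,s))$.
- $d(z;v,v')=\frac1n\sum_{i\in N(z)}|\alpha_i(z,v)-\alpha_i(z,v')|$.

### A.1 Beliefs

Let $w_i(z,s)\in[\eta^T,1]$ be the product of the probabilities of player $i$'s own actions in $z$ when her signal is $s$. Then
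$$P_v(z,s_1,\dots,s_n)=\prod_i f(s_i|v)w_i(z,s_i).$$
So, given $(v,z)$, the players' signals and current actions are independent across players, and
$$P_v(s_i=s|z)=\frac{f(s|v)w_i(z,s)}{L_i(z,v)},\qquad L_i(z,v)=\sum_{s}f(s|v)w_i(z,s)\in[\eta^T,1]. \tag{2}$$
For $i\in N(z_t)$ we have $L_i(z_t,v)=\prod_{r<t}(1-\alpha_i(z_r,v))$.

We use monotone likelihood ratios in two ways. First, for $s<s'$ and $\lambda=f(s'|\tau)/f(s|\tau)$,
$$\big(f(s'|v)-\lambda f(s|v)\big)(v-\tau)>0\qquad\text{for all }v\ne\tau. \tag{3}$$
Second, if $\sigma_i(z,\cdot)$ is nondecreasing and $v<v'$, then
$$\alpha_i(z,v')-\alpha_i(z,v)\ge k(v,v')\,\big(\sigma_i(z,h)-\sigma_i(z,l)\big), \tag{4}$$
where
$$k(v,v')=(1-\varepsilon-\delta)\,\eta^{2T}\,\big|f(h|v')f(l|v)-f(l|v')f(h|v)\big|.$$
The function $k$ is continuous, and positive when $v\neq v'$.

To verify (4), let $g$ and $g'$ be the laws (2) at $v$ and $v'$. Then
$$\sum_s(g'(s)-g(s))\sigma_i(z,s)=\sum_{s<s'}\big(g'(s')g(s)-g'(s)g(s')\big)\big(\sigma_i(z,s')-\sigma_i(z,s)\big).$$
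All terms on the right are nonnegative, and the term $(l,h)$ gives (4). Note also that $f(h|\cdot)$ is increasing.

The first lemma says that observers learn to distinguish any two values at which many players behave differently.

**Lemma 1.** *For any sequence of strategy profiles and any $r<t$,*
$$E\iint d(z_r;u,u')\,\pi_{z_t}(du)\,\pi_{z_t}(du')\to0 .$$

*Proof.* Draw $v'$ from $\pi_{z_t}$, independently of $v$ given $z_t$. Then $(z_t,v')$ and $(z_t,v)$ have the same law, and the expression above equals $E\,d(z_r;v,v')$.

Fix $\xi>0$. By (2), the functions $\alpha_i(z,\cdot)$ have a common modulus of continuity. So there is a finite set $V\subset[0,1]$, independent of $n$, such that every $y\in[0,1]$ has a representative $u\in V$ with $|\alpha_i(z,y)-\alpha_i(z,u)|\le\xi$ for all $i$ and $z$. For $u,u'\in V$ put
$$Z_{u,u'}(y)=\frac1n\sum_{i\in N(z_r)}\operatorname{sign}\big(\alpha_i(z_r,u)-\alpha_i(z_r,u')\big)\,\big(a_i-\alpha_i(z_r,y)\big),$$
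where $a_i$ is the action in round $r$. Conditional independence gives $E|Z_{u,u'}(v)|\le n^{-1/2}$. Since $Z_{u,u'}(y)$ is a function of $(z_t,y)$, the same bound holds with $v'$ in place of $v$.

If $u,u'$ represent $v,v'$, then $d(z_r;v,v')\le Z_{u,u'}(v')-Z_{u,u'}(v)+4\xi$. Hence $E\,d(z_r;v,v')\le2|V|^2n^{-1/2}+4\xi$, and $\xi$ is arbitrary. ∎

### A.2 Most players behave like an outsider

An *outsider* has a signal of her own, sees the public history and trembles like a player, but her pledge is neither seen nor counted. At $(z,s)$, her belief $b$ and the belief $b_i$ of an active player $i$ are
$$b(dv)\propto f(s|v)\,\pi_z(dv),\qquad b_i(dv)\propto \frac{f(s|v)}{L_i(z,v)}\,\pi_z(dv).$$
Both have densities with respect to $\pi_z$ that lie in $[1/C_0,C_0]$, for a constant $C_0$.

Let $\Phi(M,W)=\max_{y\in[\varepsilon,1-\delta]}\{yM+(1-y)W\}$. For player $i$, the value of pledging now and the value of waiting and then continuing optimally are
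$$M_i(z,s)=\int(v-\tau)\,E_v[x(z',v)\mid z,a_i=1]\,b_i(dv),$$
$$W_i(z,s)=\int E_v[\Phi(M_i,W_i)(z',s)\mid z,a_i=0]\,b_i(dv),$$
with $W_i=0$ in round $T$. The outsider's values $M,W$ are given by the same recursion, with $b$ in place of $b_i$ and no conditioning on $a_i$. All these values lie in $[-1,1]$.

Say that *play is optimal in round $t$* if, in that round, $\sigma_i(z,s)=1$ whenever $M_i>W_i$ and $\sigma_i(z,s)=0$ whenever $M_i<W_i$. Every information set has positive probability. So a profile is an equilibrium if and only if play is optimal in every round.

**Lemma 2.** *For any sequence of strategy profiles, any $t\le T$ and any $s$:*

1. *$E\,\frac1n\sum_{i\in N(z_t)}\|b_i-b\|_1(z_t,s)\to0$;*
2. *$e_t:=E\,\frac1n\sum_{i\in N(z_t)}\big(|M_i-M|+|W_i-W|\big)(z_t,s)\to0$.*

*Proof.* Let $\beta,\beta_i$ be the densities of $b,b_i$. Then
$$\beta_i(v)-\beta(v)=\int\big[\beta_i(v)\beta(v')-\beta(v)\beta_i(v')\big]\,\pi_{z_t}(dv').$$
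In absolute value the integrand is at most a constant times
$$|L_i(z_t,v)-L_i(z_t,v')|\le\sum_{r<t}|\alpha_i(z_r,v)-\alpha_i(z_r,v')|.$$
Part 1 now follows from Lemma 1.

For part 2, fix $(z,v)$ and a function $g$ of $z'$ with $|g|\le1$. The actions are independent, so the variances of the variables $E_v[g|z,a_i]$ sum to at most $\operatorname{Var}_v(g|z)\le1$. Each action has probability at least $\eta$. By Cauchy–Schwarz, for $a\in\{0,1\}$,
$$\frac1n\sum_{i\in N(z)}\big|E_v[g|z,a_i=a]-E_v[g|z]\big|\le(\eta n)^{-1/2}. \tag{5}$$

To pass from $M_i$ to $M$, replace $b_i$ by $b$ and then remove the conditioning on $a_i$. By part 1 and (5), the expected average error tends to zero. In particular $e_T\to0$.

To pass from $W_i$ to $W$ when $t<T$, first replace $\Phi(M_i,W_i)$ by $\Phi(M,W)$. The function $\Phi$ is 1-Lipschitz, $b_i\le C_0\pi_z$, and $P_v(a_i=0|z)\ge\eta$. So this step has expected average error at most $(C_0/\eta)e_{t+1}$. The new integrand $\Phi(M,W)$ does not depend on $i$, and we continue as for $M_i$. Thus $e_t\le(C_0/\eta)e_{t+1}+o(1)$, and backward induction completes the proof. ∎

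Define the outsider's weighted gain from pledging now:
$$\Delta(z,s)=E[f(s|v)\mid z]\cdot(M-W)(z,s).$$
Let $\varphi(y)=\min\{\delta y,(1-\varepsilon)y\}$. It equals $\delta y$ for $y\ge0$ and $(1-\varepsilon)y$ for $y\le0$, and $\Phi(M,W)=M-\varphi(M-W)$. From the outsider's viewpoint $M$ is a martingale, and $\varphi$ is positively homogeneous. Bayes' rule therefore gives
$$\Delta(z_T,s)=E[f(s|v)(v-\tau)\mathbf 1_F\mid z_T],\qquad \Delta(z_t,s)=E[\varphi(\Delta(z_{t+1},s))\mid z_t]\quad(t<T). \tag{6}$$

Lemma 2 has two consequences. If play is optimal in round $t$, then
$$E\big[A(z_t,s)\,\Delta(z_t,s)^-+\bar A(z_t,s)\,\Delta(z_t,s)^+\big]\le e_t\to0. \tag{7}$$
In equilibrium, player $i$ earns $\sum_sP(s_i=s)\,\Phi(M_i,W_i)(\emptyset,s)$, so
$$U_n=E[(v-\tau)\mathbf 1_F]-\sum_s\varphi(\Delta(\emptyset,s))+o(1). \tag{8}$$

### A.3 The last round

Inequality (7) says little when funding is very unlikely, because all payoffs are then close to zero. To exclude coordination failures we need an estimate of relative probabilities.

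**Lemma 3.** *Let $m\le n$ and $\gamma>0$. Let $\alpha_j\le\alpha'_j$, for $j\leq m$, lie in $[\eta,1-\eta]$ and satisfy $\sum_j(\alpha_j'-\alpha_j)\ge\gamma n$. Let $g(u)$ be the probability of at least $R$ successes in independent trials with success probabilities $(1-u)\alpha_j+u\alpha'_j$. Then*
$$g(1)\ge1-e^{-\gamma^2n/8}\qquad\text{or}\qquad g(0)\le e^{-\eta\gamma^2n/8}\,g(1).$$

*Proof.* If $R\le\sum_j\alpha'_j-\gamma n/4$, Hoeffding's inequality gives the first alternative. Suppose otherwise.

At parameter $u$, let $X$ be the number of successes. Let $I_j$ be the probability that the trials other than $j$ have exactly $R-1$ successes. For $j\ne k$, both $I_j$ and $I_k$ are averages, with weights at least $\eta$, of the same two numbers. Hence $I_j\ge\eta I_k$. Also $\operatorname{Cov}(X,\mathbf 1_{X\ge R})\le\sum_jI_j$. Differentiating (the Margulis–Russo formula),
$$g'(u)=\sum_j(\alpha'_j-\alpha_j)I_j\ \ge\ \eta\gamma\sum_jI_j\ \ge\ \eta\gamma\,E[(X-EX)\mathbf 1_{X\ge R}]\ \ge\ \eta\gamma\,(R-EX)\,g(u).$$
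For $u\le1/2$ we have $R-EX\ge\gamma n/4$. Integrating gives $g(1)\ge g(1/2)\ge e^{\eta\gamma^2n/8}g(0)$. ∎

Put $G(z)=E[f(h|v)(v-\tau)\mid z]$.

**Lemma 4.** *Suppose that play is optimal in round $T$, and let $z$ be a history before that round.*

1. *If $E[(v-\tau)^+|z]>C_0^2\,E[(\tau-v)^+|z]$, then $x(z)\ge1-o(1)$.*
2. *For every $\kappa>0$ there is $c>0$ with the following property for large $n$. If $G(z)\ge\kappa$ and $\frac1n\sum_{i\in N(z)}\|b_i-b\|_1(z,h)\le c$, then $\Delta(z,h)\ge c$.*

*Proof.* Let $x_i(v)=P_v(F|z,a_i=1)$, which is positive. Then $M_i(z,s)$ has the sign of
$$\int f(s|v)(v-\tau)\,\frac{x_i(v)}{L_i(z,v)}\,\pi_z(dv).$$
By (3), $M_i(z,s)\ge0$ implies $M_i(z,s')>0$ for $s'>s$. So each $\sigma_i(z,\cdot)$ is nondecreasing. By (4), the functions $x_i(\cdot)$ and $x(z,\cdot)$ are nondecreasing as well. In particular,
$$M_i(z,s)\ge x_i(\tau)\int(v-\tau)\,b_i(dv). \tag{9}$$

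Let $\gamma_0=(1-\delta-q)/2>0$. If $\bar A(z,l)\le\gamma_0$, the expected number of players who never pledge is at most $(\delta+\gamma_0)n=(1-q-\gamma_0)n$, at every value. By Hoeffding's inequality,
$$\bar A(z,l)\le\gamma_0\quad\Longrightarrow\quad x(z,v)\ge1-o(1)\ \text{ for all }v. \tag{10}$$

Under the hypothesis of part 1, the integral in (9) is positive for all $i$ and $s$. So $\bar A(z,l)=0$ and (10) applies.

For part 2, note that $\int(v-\tau)\,b(dv)\ge\kappa$ at the signal $h$. By (9), every active player with $\|b_i-b\|_1(z,h)<\kappa$ has $\sigma_i(z,h)=1$. Taking $c\le\kappa\gamma_0/2$, we obtain $\bar A(z,h)\le\gamma_0/2$.

Let $v_1=\tau+\kappa/2$. Since $G(z)\ge\kappa$, we have $\pi_z([v_1,1])\ge\kappa/2$. We claim that $x(z,v_1)\ge\eta/2$ for large $n$.

By (10) we may assume that $\bar A(z,l)>\gamma_0$. Then some active player $i$ has $M_i(z,l)\le0$, which implies
$$x_i(\tau)\ge\frac{\kappa^2}{4C_0}\,x_i(v_1)>0. \tag{11}$$
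Moreover $A(z,h)-A(z,l)\ge\gamma_0/2$. So by (4),
$$\sum_{j\in N(z)\setminus\{i\}}\big(\alpha_j(z,v_1)-\alpha_j(z,\tau)\big)\ge k(\tau,v_1)\gamma_0n/2-1 .$$
Apply Lemma 3 to these players, so that $g(0)=x_i(\tau)$ and $g(1)=x_i(v_1)$. For large $n$, (11) excludes the second alternative. Thus $x_i(v_1)\ge1/2$, and the claim follows because $i$ pledges with probability at least $\eta$.

Finally,
$$\Delta(z,h)=x(z,\tau)\,G(z)+\int f(h|v)(v-\tau)\big(x(z,v)-x(z,\tau)\big)\,\pi_z(dv).$$
The integrand is nonnegative. With $c_1=f(h|0)\kappa^2/4\le\kappa$, we conclude that
$$\Delta(z,h)\ge\kappa\,x(z,\tau)+c_1\big(x(z,v_1)-x(z,\tau)\big)\ge c_1\eta/2 .\qquad∎$$

### A.4 Passing to the limit

Let $m_t(s)$ be the share of all players who have signal $s$ and are active at $z_t$, and let $m_t=\sum_sm_t(s)$. Let $Y_t$ collect $\pi_{z_t}$, $x(z_t)$ and the vectors $\Delta(z_t,\cdot)$, $A(z_t,\cdot)$, $\bar A(z_t,\cdot)$. With the weak topology on beliefs, the random vector
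$$\big(v,\ \mathbf 1_F,\ (Y_t)_{t\le T},\ (m_t(s))_{t\le T+1,\,s\in S}\big)$$
takes values in a compact metric space. So every sequence of profiles has a subsequence along which this vector converges in law.

Call the limiting vector a *limit campaign*. We write its components as $Y_t=(\pi_t,x_t,\Delta_t,A_t,\bar A_t)$, and we let $\mathcal G_t$ be the σ-field generated by $Y_1,\dots,Y_t$. Note that $Y_1$ is deterministic. Put
$$\alpha(v)=\varepsilon+(1-\varepsilon-\delta)\sum_sf(s|v)A_1(s).$$

**Lemma 5.** *A limit campaign of equilibria has the following properties almost surely.*

- **(L1)** *$\pi_t$ is the law of $v$ given $\mathcal G_t$, and $x_t=P(F|\mathcal G_t)$. The recursion (6) holds with $\mathcal G_t$ in place of $z_t$.*
- **(L2)** *If $A_t(s)>0$ then $\Delta_t(s)\ge0$. If $\bar A_t(s)>0$ then $\Delta_t(s)\le0$.*
- **(L3)** *$m_1(s)=f(s|v)$, $m_2=1-\alpha(v)$, and $A_t(s)+\bar A_t(s)=m_t>0$. Also $m_{t+1}(s)\le(1-\varepsilon)m_t(s)$, with equality if $A_t(s)=0$. The event $F$ occurs if $m_{T+1}<1-q$, and fails if $m_{T+1}>1-q$.*
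- **(L4)** *If $x_t>0$ and $\Delta_t(s)\ge0$, then $\Delta_t(s')>0$ for all $s'>s$.*
- **(L5)** *If $t<T$, $x_t>0$ and $A_t(h)>A_t(l)$, then $\pi_{t+1}$ is a point mass.*
- **(L6)** *If $\pi_T$ is concentrated on good values, then $x_T=1$. If the price is not expensive, then $P(\Delta_T(h)>0)>0$.*

*Proof.* (L1) Before the limit, each assertion says that a continuous function of $Y_t$ is the conditional expectation, given $z_t$, of a continuous function of the whole vector. Multiply by a continuous function of $(Y_1,\dots,Y_t)$, take expectations, and pass to the limit.

(L2) This is the limit of (7).

(L3) Given all signals and $z_t$, the quantity $m_t(s)-m_{t+1}(s)$ has variance at most $1/n$. Its mean is at least $\varepsilon m_t(s)$ and at most
$$\min\{(1-\delta)m_t(s),\ \varepsilon m_t(s)+A(z_t,s)\}.$$
So in the limit the quantity itself obeys these bounds. In particular $m_t\ge\delta^{t-1}$. The formulas for $m_1(s)$ and $m_2$ are the law of large numbers given $v$. The last assertion holds because $F=\{m_{T+1}\le1-B_n/n\}$ before the limit.

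(L4) We have $\varphi(\lambda y+y')\ge\lambda\varphi(y)+\delta y'$ for $\lambda>0$ and $y'\ge0$. With $\lambda$ as in (3), backward induction on (L1) gives
$$\Delta_t(s')\ge\lambda\Delta_t(s)+\delta^{T-t}\,E\big[(f(s'|v)-\lambda f(s|v))(v-\tau)\mathbf 1_F\mid\mathcal G_t\big].$$
By (3), the last term is positive when $x_t>0$.

(L5) For a signal $s^\circ$, let
$$J(z,s^\circ)=\sum_{s<s^\circ}A(z,s)+\sum_{s>s^\circ}\bar A(z,s).$$
Change each $\sigma_i(z,\cdot)$ to $0$ below $s^\circ$ and to $1$ above $s^\circ$. The result is nondecreasing, and at each value the $\alpha_i$ change by at most $nJ(z,s^\circ)$ in total. So (4) gives
$$d(z;v,v')\ge k(v,v')\big(A(z,h)-A(z,l)\big)-2J(z,s^\circ).$$
By Lemma 1, in the limit
$$\big(A_t(h)-A_t(l)\big)\iint k\,d\pi_{t+1}\,d\pi_{t+1}\le2J_t(s^\circ)\qquad\text{for every }s^\circ,$$
where $J_t$ is defined from $A_t$ and $\bar A_t$ in the same way.

When $x_t>0$, let $s^\circ$ be the least signal with $\Delta_t(s^\circ)\ge0$, or $h$ if there is none. Then $J_t(s^\circ)=0$ by (L2) and (L4). Since $k$ is positive off the diagonal, $\pi_{t+1}$ is a point mass.

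(L6) The first assertion is the limit of Lemma 4(1). If the price is not expensive, then $G(\emptyset)=2\kappa$ for some $\kappa>0$. The process $G(z_t)$ is a martingale bounded by 1, so $P(G(z_T)\ge\kappa)\ge\kappa$. Lemmas 2(1) and 4(2) give $P(\Delta(z_T,h)\ge c)\ge\kappa-o(1)$. This is a closed event, so $P(\Delta_T(h)\ge c)\ge\kappa$. ∎

The next two lemmas concern such a limit campaign. We omit the words "almost surely". We use repeatedly that every $x_t$ is positive on $F$, which follows from (L1).

**Lemma 6.** *Let $t<T$, and suppose that $\pi_{t+1}$ is a point mass on an event $D\in\mathcal G_t$. Then on $D$:*

1. *a good product is funded;*
2. *if a bad product is funded, then $A_r(s)=0$ for all $r>t$ and all $s$;*
3. *$\Delta_t(s)=\delta^{T-t}E[f(s|v)(v-\tau)^+|\mathcal G_t]-(1-\varepsilon)^{T-t}E[f(s|v)(\tau-v)^+\mathbf 1_F|\mathcal G_t]$.*

*Proof.* On $D$, the belief $\pi_r$ is the point mass at $v$ for every $r>t$. Part 1 follows from (L6).

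Let $\omega(v)=\delta$ for good $v$, and $\omega(v)=1-\varepsilon$ for bad $v$. Backward induction on (L1) gives, on $D$,
$$\Delta_r(s)=\omega(v)^{T-r}f(s|v)(v-\tau)\,x_r\qquad(r>t).$$
This is negative when a bad product is funded, so part 2 follows from (L2). One more step of the recursion, together with part 1, gives part 3. ∎

**Lemma 7.** *If $x_1=0$ or $A_1(h)=0$, then $\Delta_T(h)=0$.*

*Proof.* The claim is immediate if $x_1=0$, so let $A_1(h)=0$. For $2\le t\le T+1$ define
$$Q_t=\{A_r(h)=0\text{ for all }r<t\}\in\mathcal G_{t-1}.$$
Then $Q_2$ is the whole space.

*Step 1: there is no funding on $Q_{T+1}$.* If $A_r(h)=0$, then $\bar A_r(h)>0$ and so $\Delta_r(h)\le0$. If also $x_r>0$, then (L4) and (L2) give $A_r(s)=0$ for every $s$. Therefore
$$A_r\equiv0\ \text{ for all }r<t\quad\text{on }F\cap Q_t. \tag{12}$$
On $F\cap Q_{T+1}$, (L3) and (A1) now give $m_{T+1}=(1-\varepsilon)^T>1-q$. So this event is null, and $\Delta_T(h)=0$ on $Q_{T+1}$.

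*Step 2: $\Delta_t(h)=0$ on $Q_t$, for $2\le t\le T$.* We first show by backward induction that $\Delta_t(h)\ge0$ on $Q_t$. On $Q_t\setminus Q_{t+1}$ this is (L2). On $Q_{t+1}$ it follows from Step 1 if $t=T$, and from the recursion and the induction hypothesis if $t<T$.

On $Q_t$ we also have
$$E[\varphi(\Delta_t(h))\mid\mathcal G_{t-1}]=\Delta_{t-1}(h)\le0 .$$
The integrand is nonnegative there, so it vanishes. This proves Step 2, and it proves the lemma when $T=2$.

*Step 3: $F\subseteq Q_T$.* Let $2\le t<T$ and $D=(Q_t\setminus Q_{t+1})\cap\{x_t>0\}$. On $D$ we have $\Delta_t(h)=0$. By (L4) and (L2), $A_t(s)=0$ for $s<h$, whereas $A_t(h)>0$. By (L5), Lemma 6 applies to $D$.

Suppose that a bad product is funded on $D$. By (12) and Lemma 6(2), $A_r(s)=0$ for every round $r$ and every $s<h$. So by (L3) and (A2),
$$m_{T+1}\ge(1-\varepsilon)^T(1-f(h|v))\ge(1-\varepsilon)^T(1-f(h|v_0))>1-q,$$
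which contradicts funding. Hence only good products are funded on $D$.

Since $x_t>0$ on $D$, Lemma 6(3) now gives $\Delta_t(h)>0$ there. By Step 2, $D$ is null. This holds for each $t$ with $2\le t<T$, so $F\subseteq Q_T$.

To conclude, $\Delta_T(h)=0$ on $Q_T$ by Step 2. Outside $Q_T$ we have $x_T=0$ by Step 3, so $\Delta_T(h)=0$ there too. ∎

### A.5 Proofs of Theorems 1–3

**Proposition 1.** *Along any sequence of equilibria that converges to a limit campaign, one of the following holds:*

1. *the price is expensive and $\lim U_n\le0$;*
2. *the price is cheap and $P(F)\to1$;*
3. *the sequence is aggregating.*

*Proof.* **Case 1: $x_1=0$ or $A_1(h)=0$.** By Lemma 7 and (L6), the price is expensive. By Lemma 7 and (L4), $\Delta_T(s)\le0$ for every $s$. Hence $\varphi(\Delta_1(s))=(1-\varepsilon)^TE\Delta_T(s)$. Since $\sum_sE\Delta_T(s)=E[(v-\tau)\mathbf 1_F]$, equation (8) gives
$$\lim U_n=\big(1-(1-\varepsilon)^T\big)\sum_sE\Delta_T(s)\le0 .$$

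**Case 2: $x_1>0$ and $A_1(l)=1$.** By (L2) and (L4), $A_1\equiv1$. Then $m_2=\delta<1-q$, so $F$ is certain. Since $\varphi(y)\le\delta y$,
$$0\le\Delta_1(l)\le\delta^{T-1}E[f(l|v)(v-\tau)].$$
So the price is cheap.

**Case 3: $x_1>0$, $A_1(h)>0$ and $A_1(l)<1$.** By (L2) and (L4), $A_1$ equals $0$ below some signal and $1$ above it. Thus $A_1(h)>A_1(l)$, and $\alpha$ is strictly increasing by (4). By (L5), Lemma 6 applies with $t=1$. This gives property (a) of Definition 1, as well as
$$(1-\varepsilon)^{1-T}\Delta_1(s)=\rho\,E[f(s|v)(v-\tau)^+]-E[f(s|v)(\tau-v)^+\mathbf 1_F]. \tag{13}$$

Since $\Delta_1(h)\ge0$, we get $E[(\tau-v)^+\mathbf 1_F]\le K\rho U^*$. From (8), $\varphi(y)\le\delta y$ and $\delta^T\le\rho$,
$$\lim U_n\ge(1-\delta^T)\,E[(v-\tau)\mathbf 1_F]\ge(1-\delta^T)(1-K\rho)U^*\ge\big(1-(K+1)\rho\big)U^*.$$
This is property (b).

If a bad product is funded, Lemma 6(2) and (L3) give $(1-\alpha(v))(1-\varepsilon)^{T-1}=m_{T+1}\le1-q$. That is,
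$$\alpha(v)\ge q_1\quad\text{on }F\cap\{v<\tau\}. \tag{14}$$
The event in (14) has positive probability. Otherwise (13) would give $\Delta_1(l)>0$, and then $A_1(l)=1$. As $\alpha$ is increasing, it follows that $\alpha(v)\ge q_1$ for every good $v$ too. Since $\alpha(v)=1-m_2$ is the share that pledges in round 1, property (c) follows. ∎

**Proof of Theorem 1.** Every subsequence has a further subsequence that converges to a limit campaign. At a moderate price, that subsequence is aggregating by Proposition 1. Hence (a)–(c) hold along the whole sequence. ∎

**Proof of Theorem 2.** Take $\varepsilon,\delta$ small enough that (A1) and (A2) hold, that $K\rho U^*<P(v=v_0)(\tau-v_0)$, and that
$$P(s>s^*|v_0)<\frac{q_1-\varepsilon}{1-\varepsilon-\delta}<P(s\ge s^*|v_0). \tag{15}$$
Any limit campaign falls under Case 3 above. Some bad product is funded with positive probability, so $\alpha(v_0)\ge q_1$ by (14). If $\alpha(v_0)>q_1$, then by (L3) the value $v_0$ is surely funded, which contradicts (b). Hence $\alpha(v_0)=q_1$. By (14) and strict monotonicity of $\alpha$, no lower value is funded.

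The equality $\alpha(v_0)=q_1$ says that $\sum_sf(s|v_0)A_1(s)$ is the middle term of (15). As $A_1$ is a cutoff rule, $0<A_1(s^*)<1$. So $\Delta_1(s^*)=0$ by (L2), and (13) reads
$$f(s^*|v_0)(\tau-v_0)\,P(F,\ v=v_0)=\rho\,E[f(s^*|v)(v-\tau)^+].$$
This determines the error probability, and it is the same in every limit campaign. ∎

**Proof of Theorem 3.** *Parts 2 and 3.* The alternatives follow from Proposition 1. It remains to exhibit the inefficient equilibria.

Suppose that the other players always intend to pledge, or that they never do. Their actions are then independent of $v$ and of player $i$'s behavior. With signal $s$, player $i$ earns $E[v|s]-\tau$ times the probability that she pledges and at least $B_n-1$ others do. So always intending to pledge is an equilibrium at a cheap price, and it has $P(F)\to1$ by (A1). Never intending to pledge is an equilibrium at an expensive price, and it has $U_n\to0$ by (A1).

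*Part 1.* Choose $\zeta>0$ with $\varepsilon+\zeta<q_1$ and $1-\delta-\zeta>q$. Let $\Sigma$ be the compact convex set of nondecreasing functions $\sigma:S\to[0,1]$ with $\sigma(h)-\sigma(l)\ge\zeta$.

Consider symmetric profiles that depend on the history only through the number of pledges in each round, and whose first-round rule lies in $\Sigma$. For such profiles, $M_i-W_i$ is the same for all active players and depends on the history only through those numbers. It is also continuous in the profile. Write $D_n(s)=P(s_i=s)(M_i-W_i)(\emptyset,s)$. By Kakutani's theorem, there is such a profile in which play is optimal in rounds $2,\dots,T$ and the first-round rule maximizes $\sum_sD_n(s)\sigma(s)$ over $\Sigma$.

Suppose that these profiles fail to be equilibria for infinitely many $n$. Pass to a subsequence of those $n$ along which a limit campaign exists and the sign of each $D_n(s)$ is constant. By Lemma 2, $D_n(s)\to\Delta_1(s)$.

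The proofs of (L1), (L3), (L4), (L6), and of (L2) for $t\ge2$, do not use optimality in round 1. Moreover, (4) gives $d(\emptyset;v,v')\ge\zeta k(v,v')$, so $\pi_2$ is a point mass by Lemma 1. Hence Lemma 6 holds with $t=1$. It follows that $x_1>0$ and that (13) and (14) hold. By (L4), $D_n(s)\ge0$ implies $D_n(s')>0$ for all $s'>s$. There are three cases.

- *$D_n(l)>0$.* All the $D_n(s)$ are positive, so the first-round rule is $1-\zeta$ at $l$ and $1$ elsewhere. Then $\alpha(v)\ge1-\delta-\zeta>q$, and $F$ is certain. By (13) and the hypothesis, $\Delta_1(l)<0$, a contradiction.
- *$D_n(h)<0$.* All the $D_n(s)$ are negative, so the rule is $\zeta$ at $h$ and $0$ elsewhere. Then $\alpha(v)\le\varepsilon+\zeta<q_1$, and by (14) no bad product is funded. By (13), $\Delta_1(h)>0$, a contradiction.
- *$D_n(l)\le0\le D_n(h)$.* Some unconstrained maximizer is a cutoff rule with $\sigma(l)=0$ and $\sigma(h)=1$, and this rule lies in $\Sigma$. So the constrained maximizer is an unconstrained one, and the profile is an equilibrium. This is again a contradiction.

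Thus the profiles are equilibria for all large $n$. Each of their limit campaigns has $x_1>0$ and $A_1(h)-A_1(l)\ge\zeta$, so it falls under Case 3 of Proposition 1. The sequence is therefore aggregating. ∎

### A.6 Proof of Theorem 4

Fix an equilibrium. Let $e=1-\theta$ and $f_0=\min_{s,v}f(s|v)$. In this proof $C$ denotes constants that depend only on the prior, $f$ and $\tau$.

Call player $i$ *hesitant* at an observation $o$ if $\sigma_i(o,s)<1$ for some signal $s$. Her *weight* $p_i(o)$ is the largest of her pledge probabilities over all signals. At every value, the probability that she pledges given $o$ lies in $[f_0p_i(o),\,p_i(o)]$.

*Step 1: incentives.* Let $i$ be hesitant at an observation $o$ of positive probability. Let $y(v)$ be the probability of funding at the value $v$ if she pledges at $o$. For some $s$ we have $E[f(s|v)(v-\tau)P_v(o)y(v)]\le0$. Therefore
$$f_0^2\,E\big[(v-\tau)^+\mathbf 1_{\{o,\ a_i=1,\ F\}}\big]\le E\big[(\tau-v)^+\mathbf 1_{\{o,\ a_i=1,\ F\}}\big]. \tag{16}$$

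*Step 2: marking.* We mark some hesitant players, in such a way that each player's mark is determined by her own observation.

In case (ii), mark a hesitant player if the weights of the earlier marked players sum to at most $1/2$. She can compute this sum, since she knows all earlier observations.

In case (i), define the *default path* recursively: a player declines if she is hesitant, and pledges otherwise. Mark $i$ if the following three conditions hold:

- her observation is the one she has on the default path;
- she is hesitant there;
- the weights of the earlier hesitant players on the default path sum to at most $1/2$.

Let $H$ be the total weight of the marked players, so that $H\le3/2$. Let $X$ be the number of marked players who pledge. At any point of play, the expected number of future marked pledges is at most $3/2$. Hence
$$f_0E_vH\le E_vX\le\tfrac32,\qquad E_vX^2\le\tfrac32+2\cdot\tfrac32\cdot\tfrac32=6 .$$
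Sum (16) over all players and all observations at which they are marked. By Cauchy–Schwarz,
$$E[(v-\tau)^+X]\le f_0^{-2}\,E\big[X\,\mathbf 1_{\{\text{the outcome is wrong}\}}\big]\le f_0^{-2}\sqrt{6e}. \tag{17}$$

*Step 3: paths with little information.* Let $D=\{X=0,\ H\le1/2\}$. On $D$, every hesitant player is marked and declines. This is immediate in case (ii). In case (i) it follows by induction on the players, since play then stays on the default path.

The behavior of a player who is not hesitant does not depend on $v$. So the probability of each path in $D$ is a number independent of $v$, times a factor in $[1/2,1]$. Hence $P_v(D\cap F)\le2P_{v'}(D\cap F)$ for all $v$ and $v'$. It follows that
$$P(D,\ v>\tau)\le e+P(D\cap F,\ v>\tau)\le e+C\,P(F,\ v<\tau)\le Ce .$$

Finally, $1\le\mathbf 1_D+X+2H$. Multiply by $(v-\tau)^+$ and take expectations. Using (17) and $E_vH\le E_vX/f_0$, we obtain
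$$U^*\le Ce+(1+2/f_0)\,f_0^{-2}\sqrt{6e}\le C\sqrt e .$$
Thus $1-\theta\ge(U^*/C)^2>0$. ∎
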